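\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{ques}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\Prim}{\operatorname{P}}
\newcommand{\HL}{\operatorname{H}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\bD}{\overline{\Delta}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fD}{\mathfrak D}
\newcommand{\CY}{\mathscr Y}
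\newcommand{\CW}{\mathcal W}

\begin{document}

\title[Connected Hopf algebras with large primitive space]{Connected Hopf algebras with large primitive space: the non-abelian case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the connected Hopf algebras of dimension $p^{d+1}$ in characteristic $p$ whose primitive space is an arbitrary restricted Lie algebra of dimension $d$. This removes the abelian hypothesis from a theorem of X.~Wang. For $p\ge5$ we solve the classifying equations and find three families. They are given by infinitesimal group schemes with a cobracket, by restricted Lie algebras with a cobracket, and by extended Jordanian $r$-matrices. For $p\ge 5$ we also prove an analogue of Baer's correspondence for all cocentral extensions of restricted enveloping algebras, with no condition on the index.
\end{abstract}

\maketitle
\tableofcontents
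\setcounter{section}{-1}

\section{Introduction}

In characteristic $p>0$, finite-dimensional connected Hopf algebras include the function algebras of finite $p$-groups and the group algebras of infinitesimal group schemes. Those generated by primitive elements are the restricted enveloping algebras. We study the next case, in which the primitive elements generate a Hopf subalgebra of index $p$.

Wang \cite{W2} classified these Hopf algebras when the primitive elements commute, and Nguyen, Wang and Wang \cite{NWW2} made his result explicit in dimension $p^3$. For a non-abelian primitive space the answer is known in dimension $p^3$ \cite[Theorem 1.3]{NWW1}, where only one Lie algebra occurs. When $p=2$, Xiong's description \cite{X} of index-two extensions of pointed Hopf algebras by Ore-type data applies. Chains of index $p$ inside primitively generated Hopf algebras are studied in \cite{XH}. For odd $p$ we know of no classification in the non-abelian case beyond dimension $p^3$.

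Throughout, $k$ is a field of characteristic $p>0$, which is algebraically closed in Sections \ref{S:skew} and \ref{S:last}. Lie algebras $\fg,\fh,\dots$ are finite-dimensional. A Hopf algebra $H$ is \emph{connected} if its coradical is $k$. We write $\Prim(H)$ for its primitive space and $H^+$ for its augmentation ideal, and we put
\[
\bD(y)=\Delta(y)-y\otimes1-1\otimes y,\qquad a\wedge b=a\otimes b-b\otimes a .
\]
The cobar complex of $H$ is denoted by $\Omega H$. A dot denotes the adjoint action of a Lie algebra on tensors. The \emph{support} of $r\in\Lambda^2\fh$ is the smallest subspace $\fa$ with $r\in\Lambda^2\fa$.

\begin{definition}
Let $\CY$ be the class of finite-dimensional connected Hopf algebras $H$ with $\dim H=p^{\dim\Prim(H)+1}$.
\end{definition}

The method of \cite{W2} rests on the normality of $A=u(\Prim(H))$ in $H$. This fails in $\CY$.

\begin{example}\label{E:B3}
Let $p>2$. Let $H$ be generated by primitive elements $t,v$ and an element $z$ with $\bD(z)=t\wedge v$, subject to
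\[
[t,v]=v,\quad [t,z]=z,\quad [v,z]=0,\quad t^p=t,\quad v^p=0,\quad z^p=v^{p-1}z .
\]
Then $A$ is not normal in $H$. This is the algebra (B3) of \cite{NWW1}, where the third generator is taken to be $-z-tv$.
\end{example}

We therefore use Hopf Ore extensions in the sense of \cite{BOZZ}. A \emph{type} $T=(\fh,\lambda,D,\chi)$ consists of a restricted Lie algebra $\fh$, a character $\lambda$ of $\fh$, and a compatible pair of cocycles $(D,\chi)$; see Definition \ref{D:type}. It defines a Hopf algebra $E_T$, generated by $A=u(\fh)$ and $z$, with
\begin{equation}\label{E:Ore}
[h,z]=\lambda(h)z+D(h)\quad(h\in\fh),\qquad \bD(z)=\chi .
\end{equation}
Let $\CW(T)$ be the set of central primitive elements of $E_T$ that lie in $z^p+\sum_{i<p}z^iA$. It is the solution set of a finite system of linear equations. The vector spaces $\HL^1(A,\fh_\lambda)\subseteq\mathcal H^2_\lambda(\fh)$ and the group $\Aut(T)$ are defined in Section \ref{S:con}.

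\begin{thm}\label{thmA}
The following hold for every $p$ and every $k$.
\begin{itemize}
\item[(a)] The members of $\CY$ are exactly the quotients $E_T/(w)$ with $w\in\CW(T)$. Such a quotient has primitive space $\fh$, and $A$ is normal in it if and only if $\lambda=0$.
\item[(b)] The isomorphism classes in $\CY$ are in bijection with $\coprod_T\CW(T)/\Aut(T)$, where $T$ ranges over types up to isomorphism. Each $\CW(T)$ is empty or is an affine space over $\fh\cap Z(E_T)$.
\item[(c)] The types with a given $\fh$ correspond, up to isomorphism, to the orbits of $\Aut(\fh)\times k^\times$ on $\coprod_\lambda\big(\mathcal H^2_\lambda(\fh)\setminus\HL^1(A,\fh_\lambda)\big)$.
\end{itemize}
\end{thm}

For abelian $\fh$ this is a reformulation of the classification in \cite{W2}, and for $p=2$ it is close to a special case of \cite{X}. The harder problem is to decide when $\CW(T)$ is nonempty and to find its elements. Part of the solution works for any index. Call a linear map $\delta$ from a restricted Lie algebra to skew $2$-tensors a \emph{Frobenius cocycle} if
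\begin{equation}\label{E:Frob}
\delta([y,y'])=y\cdot\delta(y')-y'\cdot\delta(y),\qquad
\delta(y^{[p]})=y^{p-1}\cdot\delta(y)+\delta(y)^p .
\end{equation}
The last power is taken in the tensor square of the restricted enveloping algebra.

\begin{thm}\label{thmB}
Let $p\ge5$, and let $\fn,\fg$ be arbitrary restricted Lie algebras. There is a natural equivalence, compatible with isomorphisms, between
\begin{itemize}
\item[(a)] cocentral Hopf algebra extensions $u(\fn)\to H\to u(\fg)$, and
\item[(b)] pairs $(K,\delta)$, where $u(\fn)\to K\to u(\fg)$ is a cocommutative extension and $\delta:\fg\to(\Lambda^2\fn)^{\fn}$ is a Frobenius cocycle for the action of $\fg$ induced by $K$.
\end{itemize}
Moreover, $\Prim(H)$ is the kernel of the composite of $\Prim(K)\to\fg$ with $\delta$.
\end{thm}

This is an analogue of Baer's correspondence \cite{Ba} between $p$-groups of class two and Lie rings. The proof uses the twisted derivations of Davydov \cite{Da}, who computed them for enveloping algebras in characteristic zero.

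One more kind of datum is needed. Let $p$ be odd, and let $r\in\Lambda^2\fh$ satisfy $h\cdot r=\lambda(h)r$ for all $h\in\fh$. Suppose that the support $\fa$ of $r$ is not abelian. By Lemma \ref{L:support}, $\fa$ has a basis $t,v,a_i,b_i$ with
\begin{equation}\label{E:Jor}
r=t\wedge v+\sum a_i\wedge b_i,\qquad \lambda(t)=1,\qquad v=(\lambda\otimes1)r ,
\end{equation}
and $r$ is an extended Jordanian $r$-matrix as in \cite{KLM}.

\begin{definition}\label{D:Jor}
A \emph{Jordanian datum} $(\fh,r,\nu,\theta)$ consists of such a pair $(\fh,r)$ and elements $\nu\in\fh^*$, $\theta\in\fh$ such that
\begin{itemize}
\item[(a)] $(t^{[p]}-t)\wedge v^{[p]}+\sum a_i^{[p]}\wedge b_i^{[p]}=0$;
\item[(b)] $\nu$ vanishes on $\fa$, on all commutators and on all $p$-th powers;
\item[(c)] $\nu(\theta)=0$, and $[\theta,h]=\nu(h)v^{[p]}$ for all $h\in\fh$.
\end{itemize}
It is isomorphic to $(\fh',r',\nu',\theta')$ if there are an isomorphism $g:\fh\to\fh'$ and $\gamma\in k^\times$ with $r'=\gamma g(r)$, $\nu'g=\nu$ and $\theta'\in\gamma^pg(\theta)+k\,g(v)^{[p]}$.
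\end{definition}

Condition (a) does not depend on the basis, by Lemma \ref{L:Jor}. Our main result is the following.

\begin{thm}\label{thmC}
Let $k$ be algebraically closed and $p\ge5$. The isomorphism classes in $\CY$ are in bijection with the isomorphism classes of objects of the following three kinds.
\begin{itemize}
\item[(I)] Pairs $(G,\delta)$, where $G$ is an infinitesimal group scheme whose Frobenius kernel $G_1$ has index $p$, $\fh=\Lie G$, and $\delta:\Lie(G/G_1)\to(\Lambda^2\fh)^{\fh}$ is a Frobenius cocycle.
\item[(II)] Pairs $(\fl,\delta)$, where $\fl$ is a restricted Lie algebra and $\delta:\fl\to\Lambda^2\fl$ is a Frobenius cocycle of rank one whose image has abelian support contained in $\fh=\ker\delta$.
\item[(III)] Jordanian data $(\fh,r,\nu,\theta)$.
\end{itemize}
In case \textup{(I)} the Hopf algebra is obtained from $(kG,\delta)$ by Theorem \ref{thmB}. In the other two cases it is generated by $u(\fh)$ and one element $z$, as follows.
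\begin{itemize}
\item[(II)] Here $z\in\fl\setminus\fh$, the commutators are those of $\fl$, $\bD(z)=\delta(z)$ and $z^p=z^{[p]}+\Theta$, where $\Theta$ is the central cubic element defined in Proposition \ref{P:power}.
\item[(III)] Here $[h,z]=\lambda(h)z+\nu(h)v$, $\bD(z)=r$ and $z^p=v^{p-1}z+\theta$.
\end{itemize}
\end{thm}

Family (II) has exceptional members in characteristic $5$, one of them built on the Witt algebra (Example \ref{E:Witt}). The description fails for $p=3$ (Example \ref{E:three}), and for $p\le3$ we prove only Theorem \ref{thmA}. The group schemes in (I) are not listed; they are parametrized by Theorem \ref{thmA} with $\chi$ symmetric.

Section \ref{S:pre} collects preliminaries. Sections \ref{S:con} and \ref{S:A} construct $E_T$ and prove Theorem \ref{thmA}. Section \ref{S:ext} proves Theorem \ref{thmB}. Section \ref{S:skew} computes $\bD(z^p)$ when $\chi$ is skew, and Section \ref{S:last} deduces Theorem \ref{thmC}.

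The idea of passing to the Lie algebra $\fh\oplus kz$ comes from characteristic zero. There Wang, Zhang and Zhuang \cite[Theorem 2.7]{WZZ} showed that a connected Hopf algebra of finite GK-dimension $\dim\Prim(H)+1$ is an enveloping algebra as an algebra. In family (II), the algebra $H$ equals $u(\fl)$ whenever $\Theta=0$, for instance when $\fh$ is abelian.

\section{Preliminary results}\label{S:pre}

A $2$-cocycle of $\Omega H$ is an element $\chi\in H^+\otimes H^+$ with $(\bD\otimes1)\chi=(1\otimes\bD)\chi$. The coboundaries are the elements of $\bD(H^+)$. For primitive $x$, put $\omega(x)=\sum_{i=1}^{p-1}\frac1p\binom pi\,x^i\otimes x^{p-i}$.

We use two standard facts \cite[Chapter 5]{Mo}. A bialgebra generated by a connected subcoalgebra containing $1$ is a connected Hopf algebra. A coalgebra map out of a connected coalgebra is injective if it is injective on primitive elements. We also quote the following statements, which are unaffected by extension of $k$.

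\begin{lem}[{\cite[Proposition 6.2 and Lemma 4.1]{W1}}]\label{L:Wang}\leavevmode
\begin{itemize}
\item[(a)] If $\{x_i\}$ is a basis of $\fh$, the classes of the $\omega(x_i)$ and of the $x_i\otimes x_j$ with $i<j$ form a basis of $\HL^2(\Omega\,u(\fh))$.
\item[(b)] Let $A\subsetneq H$ be finite-dimensional connected Hopf algebras, and let $n$ be the first index at which their coradical filtrations differ. Then $\dim H\ge p^{\dim H_n/A_n}\dim A$.
\end{itemize}
\end{lem}

Jacobson's formula \cite[V.7]{Ja} reads
\begin{equation}\label{E:Jac}
(X+\hbar Y)^p=X^p+\sum_{j=1}^{p-1}\hbar^jJ_j(X,Y)+\hbar^pY^p ,
\end{equation}
where $J_j$ is a linear combination of Lie monomials of length $j$ in the elements $(\ad X)^iY$. In particular $J_1=(\ad X)^{p-1}Y$ and $J_{p-1}=(\ad Y)^{p-1}X$. By Jacobson's theorem (loc.\ cit.), a $p$-map may be prescribed freely on a basis, provided that $\ad(x^{[p]})=(\ad x)^p$ for each basis element $x$.

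\begin{lem}\label{L:split}
Let $p$ be odd.
\begin{itemize}
\item[(a)] Every $2$-cocycle of a cocommutative Hopf algebra $K$ is the sum of a symmetric cocycle and an element of $\Lambda^2\Prim(K)$.
\item[(b)] If $\chi$ is a symmetric cocycle of $u(\fh)$ and $h\in\fh$, then $h\cdot\chi$ is a coboundary.
\end{itemize}
\end{lem}
\begin{proof}
(a) The tensor $(\bD\otimes1)\chi=(1\otimes\bD)\chi$ is symmetric in its first two factors and in its last two factors. Reversing the factors shows that it also equals $(1\otimes\bD)\chi^{\rm op}$ and $(\bD\otimes1)\chi^{\rm op}$. Hence $\chi-\chi^{\rm op}\in\Prim(K)\otimes\Prim(K)$.

(b) Since $[x_i\otimes x_j]=\frac12[x_i\wedge x_j]$, the symmetric classes are spanned by the $[\omega(x_i)]$. In $\mathbb Z\langle x,h\rangle$ we have $[h,x^p]=-(\ad x)^ph+pW$ for some $W$. Declare $x,h$ primitive, apply $\bD$ and divide by $p$. This gives $h\cdot\omega(x)=\bD(W)$.
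\end{proof}

For $p\ge5$, let $S^3\fn$ be the image of the symmetric tensors of $\fn^{\otimes3}$ under the multiplication $m$ of $U(\fn)$ or $u(\fn)$. For symmetric $\tau$ we have
\begin{equation}\label{E:cubic}
\bD\,m(\tau)=3(1\otimes m)\tau+3(m\otimes1)\tau .
\end{equation}
In particular, $\bD$ is injective on $S^3\fn$. The next lemma is a form of an observation made in characteristic zero in \cite{Da}.

\begin{lem}\label{L:cubic}
Let $p\ge5$ and $r,r',r''\in(\Lambda^2\fn)^{\fn}$. In $U(\fn)\otimes U(\fn)$ we have $[r,r']=\bD(c)$ for a central element $c\in S^3\fn$, and $[r'',[r,r']]=0$.
\end{lem}
\begin{proof}
Write $r=\sum a\otimes b$ and $r'=\sum a'\otimes b'$. The tensor $\tau=\sum[a,a']\otimes b\otimes b'$ is invariant. Since $r$ is skew and invariant, $\tau$ is symmetric in factors $1$ and $2$. Using $r'$, it is symmetric in factors $1$ and $3$. With $x\circ y=\frac12(xy+yx)$ we get
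\[
[r,r']=\sum\big([a,a']\otimes b\circ b'+a\circ a'\otimes[b,b']\big)=(1\otimes m)\tau+(m\otimes1)\tau .
\]
Take $c=m(\tau)/3$. Then $r''$ commutes with $\Delta(c)$ by invariance, and with $c\otimes1$ and $1\otimes c$ because $c$ is central.
\end{proof}

\begin{lem}\label{L:support}
Let $p$ be odd, and let $0\ne r\in\Lambda^2\fh$ satisfy $h\cdot r=\lambda(h)r$ for all $h\in \fh$. Then the support $\fa$ of $r$ is an ideal. The symplectic form on $\fa$ given by $\langle(\alpha\otimes1)r,b\rangle=\alpha(b)$, $\alpha\in\fa^*$, satisfies
\begin{equation}\label{E:form}
\langle[h,a],b\rangle+\langle a,[h,b]\rangle=\lambda(h)\langle a,b\rangle .
\end{equation}
If $v=(\lambda\otimes1)r$, then $[h,v]=\lambda(h)v$ and
\begin{equation}\label{E:bracket}
2[a,b]=\lambda(a)b-\lambda(b)a-\langle a,b\rangle v\qquad(a,b\in\fa).
\end{equation}
In particular, $\fa$ is abelian if and only if $\lambda(\fa)=0$.
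\end{lem}
\begin{proof}
The first two assertions restate $h\cdot r=\lambda(h)r$. Taking $a=v$ in \eqref{E:form} gives $[h,v]=\lambda(h)v$, because $\lambda$ kills commutators. The trilinear form
\[
2\langle[a,b],c\rangle-\lambda(a)\langle b,c\rangle+\lambda(b)\langle a,c\rangle+\lambda(c)\langle a,b\rangle
\]
is skew in $a,b$, and is symmetric in $b,c$ by \eqref{E:form}. So it vanishes, which is \eqref{E:bracket}. If $\lambda(\fa)=0$, then $v=0$ and $\fa$ is abelian. If $\fa$ is abelian, then it kills $r$, so $\lambda(\fa)=0$.
\end{proof}

\section{A general construction}\label{S:con}

Let $A=u(\fh)$, and let $\lambda:\fh\to k$ be a character, that is, a map of restricted Lie algebras. For a restricted module $M$, let $M_\lambda$ be $M$ with the action $h*m=h\cdot m-\lambda(h)m$. Consider pairs $(D,\chi)$, where $\chi$ is a $2$-cocycle of $\Omega A$ and $D:\fh\to A^+$ is a linear map with
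\begin{equation}\label{E:type}
D([h,h'])=h*D(h')-h'*D(h),\quad D(h^{[p]})=h^{p-1}*D(h),\quad \bD D(h)=h*\chi .
\end{equation}
Each $a\in A^+$ gives a trivial pair $(h\mapsto h*a,\ \bD a)$. Let $\mathcal H^2_\lambda(\fh)$ be the space of pairs modulo the trivial ones. A class with $[\chi]=0$ has a representative with $\chi=0$, and then $D$ takes values in $\fh$. So these classes form a subspace isomorphic to $\HL^1(A,\fh_\lambda)$.

\begin{definition}\label{D:type}
A \emph{type} is a tuple $T=(\fh,\lambda,D,\chi)$ as above with $[\chi]\ne0$ in $\HL^2(\Omega A)$.
\end{definition}

The first two equations in \eqref{E:type} say that $h\mapsto\left(\begin{smallmatrix}h&D(h)\\0&h+\lambda(h)\end{smallmatrix}\right)$ is a restricted homomorphism into $M_2(A)$. Hence $h\mapsto h+\lambda(h)$ extends to an automorphism $\sigma$ of $A$, and $D$ extends to $A$ with $D(ab)=aD(b)+D(a)\sigma(b)$. Let $E_T=\bigoplus_{i\ge0}z^iA$ be the Ore extension with $az=z\sigma(a)+D(a)$. By the third equation and the cocycle condition, $\bD(z)=\chi$ makes $E_T$ a bialgebra. It is therefore a connected Hopf algebra.

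An \emph{isomorphism of types} $T\to T'$ is a Hopf algebra isomorphism $F:E_T\to E_{T'}$ with $F(A)=A'$ and $F(z)\in\gamma z'+A'$ for some $\gamma\in k^\times$. It maps $\CW(T)$ to $\CW(T')$ by $w\mapsto\gamma^{-p}F(w)$.

\begin{lem}\label{L:C}
Let $C=\bigoplus_{i<p}z^iA$.
\begin{itemize}
\item[(a)] $C$ is a subcoalgebra of $E_T$, and $\bD(z^p)\in C\otimes C$.
\item[(b)] If $y\in C$ and $\bD(y)\in A\otimes A$, then $y\in kz+A$. The primitive space of $C$ is $\fh$.
\end{itemize}
\end{lem}
\begin{proof}
Filter $E_T\otimes E_T$ by total degree in $z_1=z\otimes1$ and $z_2=1\otimes z$. Modulo terms of lower degree, $\Delta(z^na)\equiv(z_1+z_2)^n\Delta(a)$. This proves (a). Let $y$ be as in (b), with leading term $z^na$, where $0<n<p$. Then
\[
(z_1+z_2)^n\Delta(a)=z_1^n(a\otimes1)+z_2^n(1\otimes a).
\]
Hence $n=1$ and $a\in k$. Finally, if $\gamma z+a$ is primitive, then $\gamma[\chi]=0$, so $\gamma=0$.
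\end{proof}

\section{Proof of Theorem \ref{thmA}}\label{S:A}

\noindent\textbf{Proof of Theorem \ref{thmA} (a).}
Let $w\in\CW(T)$. Then $wE_T$ is a Hopf ideal and $E_T=C\oplus wE_T$. By Lemma \ref{L:C}, $H=E_T/(w)$ belongs to $\CY$ and has primitive space $\fh$. If $\lambda=0$, then $[z,A^+]\subseteq A^+$, so $A^+H=HA^+$. If $\lambda(h)\ne0$, then $hz\notin HA^+$. This proves the assertion on normality.

Conversely, let $H\in\CY$, $\fh=\Prim(H)$ and $A=u(\fh)\subset H$. By Lemma \ref{L:Wang}(b), there are $n$ and $z\in H^+$ with $H_{n-1}\subseteq A$ and $H_n=A_n\oplus kz$. Then $\chi=\bD(z)$ lies in $A^+\otimes A^+$. It is not a coboundary of $A$, because $\Prim(H)\subset A$. The action of $\fh$ commutes with $\bD$, so it preserves $H_n$. Thus \eqref{E:Ore} holds for some $\lambda$ and $D$. Since $kz\oplus A^+$ is a restricted $\fh$-module and $\bD$ is equivariant, these data form a type $T$. We obtain a Hopf algebra map $\phi:E_T\to H$.

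By Lemma \ref{L:C}, $\phi|_C$ is injective, and so it is bijective by dimension. Hence $\ker\phi$ contains a unique element $w\in z^p+C$, and $\ker\phi=wE_T$. The element $\bD(w)\in C\otimes C$ is killed by $\phi\otimes\phi$, so $w$ is primitive. Since $\sigma^p=1$, we have $[A,w]\subseteq C\cap\ker\phi=0$.

It remains to show that $[z,w]=0$. This element lies in $\ker\phi$ and has degree at most $p$, so it equals $wa$ for some $a\in A$. If $\lambda=0$, its degree is less than $p$, and we are done. In general $[z,w]$ is primitive, because $w$ commutes with $A$. Comparing leading terms of $\Delta(wa)$ gives $a\in k$. Then $0=[h,[z,w]]=\lambda(h)[z,w]$ for all $h$, which settles the case $\lambda\neq0$.
\qed

\medskip\noindent\textbf{Proof of Theorem \ref{thmA} (b) and (c).}
An isomorphism $E_T/(w)\to E_{T'}/(w')$ maps $A$ onto $A'$. By Lemma \ref{L:C}(b), it maps $z$ to some $\gamma z'+a$. The relations \eqref{E:Ore} involve only $kz+A$, so the isomorphism lifts to an isomorphism of types $F$. As $\gamma^{-p}F(w)$ is monic of degree $p$ and lies in $(w')$, it equals $w'$. The converse is clear. Two elements of $\CW(T)$ differ by a central primitive element of $C$, that is, by an element of $\fh\cap Z(E_T)$. This proves (b).

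Replacing $z$ by $\gamma z+a$ multiplies $(D,\chi)$ by $\gamma$ and adds the trivial pair of $a$. This proves (c).
\qed

\section{Cocentral extensions}\label{S:ext}

Let $N=u(\fn)$. An \emph{extension} of $N$ by $u(\fg)$ is a finite-dimensional Hopf algebra $H\supseteq N$ with $N^+H=HN^+$ and with quotient map $q:H\to H/N^+H=u(\fg)$. It is \emph{cocentral} if $(1\otimes q)\Delta=(1\otimes q)\Delta^{\rm op}$. Isomorphisms of extensions are required to preserve $N$. By the normal basis theorem \cite{Sc}, $N$ is the algebra of left and of right $q$-coinvariants, $\dim H=\dim N\cdot\dim u(\fg)$, and there is a right comodule map $u(\fg)\to H$ preserving unit and counit.

Following \cite{Da}, a \emph{twisted derivation} of $N$ is a pair $(d,\chi)$, where $d:N\to N^+$ is a derivation, $\chi$ is a $2$-cocycle, and
\[
\Delta d(a)=(d\otimes1+1\otimes d)\Delta(a)+[\chi,\Delta(a)]\qquad(a\in N).
\]
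We identify it with the operator $\xi\mapsto(d\otimes1+1\otimes d)\xi+\chi\xi$ on $N\otimes N$. Let $\fD$ be the space of these operators.

Let $y$ lie in the augmentation ideal of a bialgebra containing $N$, with $[y,N]\subseteq N$ and $\bD(y)\in N\otimes N$. Then $\pi(y)=(\ad y,\bD y)$ lies in $\fD$, and its operator is
\begin{equation}\label{E:LR}
\xi\mapsto\Delta(y)\xi-\xi(y\otimes1+1\otimes y).
\end{equation}
Left and right multiplications commute. Hence such elements $y$ form a restricted Lie algebra, and $\pi$ preserves commutators and $p$-th powers. All of $\fD$ arises in this way from one bialgebra: for each $(d,\chi)$ in a basis of $\fD$, adjoin to $N$ a variable $y$ subject only to $[y,a]=d(a)$, and put $\bD(y)=\chi$. So $\fD$ is a restricted Lie algebra. The map $\partial=\pi|_{N^+}$ is a restricted homomorphism, and $[(d,\chi),\partial a]=\partial d(a)$.

\begin{prop}\label{P:Q}
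Cocentral extensions of $N$ by $u(\fg)$ are equivalent to pairs $(Q,\pi)$, where $0\to N^+\to Q\to\fg\to0$ is an extension of restricted Lie algebras, and $\pi:Q\to\fD$, $y\mapsto(d_y,\chi_y)$, is a restricted homomorphism extending $\partial$ with $d_y(a)=[y,a]$ for $a\in N^+$. We have $\Prim(H)=\{y\in Q:\chi_y=0\}$, and $H$ is cocommutative if and only if all $\chi_y$ are symmetric.
\end{prop}
\begin{proof}
Given $H$, let $Q=\{y\in H^+:(1\otimes q)\Delta(y)=y\otimes1+1\otimes q(y)\}$. This is a restricted Lie algebra containing $\Prim(H)$. By the normal basis theorem, $q$ maps it onto $\fg$ with kernel $N^+$. For $y\in Q$, coassociativity shows that the second factor of $\bD(y)$ is right coinvariant. By cocentrality, the first factor is likewise left coinvariant. So $\bD(y)\in N\otimes N$, and $\pi(y)$ is defined.

Given $(Q,\pi)$, form the smash products $R=N\#u(Q)$ and $R_0=N\#u(N^+)$. Identifying the two copies of $N^+$ gives a $Q$-equivariant algebra map $R_0\to N$. If $M$ is its kernel, then $MR$ is an ideal of $R$. By the PBW theorem, $H(Q)=R/MR$ is a free left $N$-module on the restricted monomials in a lifted basis of $\fg$. It is the universal algebra receiving an algebra map from $N$ and a restricted homomorphism from $Q$ that agree on $N^+$.

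Put $\Delta(y)=y\otimes1+1\otimes y+\chi_y$ for $y\in Q$. The operator \eqref{E:LR} is then $\pi(y)$. Evaluating commutators and $p$-th powers of these operators at $1\otimes1$ shows that $\Delta$ is a restricted homomorphism on $Q$. So $\Delta$ extends to $H(Q)$, which becomes a connected Hopf algebra. It is an extension of $N$ by $u(\fg)$, and cocentrality is checked on generators. Its associated Lie algebra contains $Q$, and so equals $Q$ by dimension.

If $Q$ comes from $H$, then the natural map $H(Q)\to H$ is injective on $Q$, hence on primitive elements. It is therefore injective, and bijective by dimension.
\end{proof}

Now let $p\ge5$. The flip of $N\otimes N$ induces an involution of the restricted Lie algebra $\fD$. By Lemma \ref{L:split}(a), its eigenspace decomposition is
\[
\fD=\fD_0\oplus\fr,\qquad \fD_0=\{(d,\chi):\chi\text{ symmetric}\},\qquad \fr=\{(0,r):r\in(\Lambda^2\fn)^{\fn}\}.
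\]
Thus $\fr$ is a restricted $\fD_0$-module and is closed under $p$-th powers. By Lemma \ref{L:cubic} and \eqref{E:Jac}, the map $r\mapsto r^p$ is additive on $\fr$, and $[r^p,\fD_0]=(\ad r)^p\fD_0=0$. So we may declare $\fr$ to be abelian and form the restricted semidirect product $\fD'=\fD_0\ltimes\fr$. It has the same underlying space as $\fD$, and its $p$-map is
\begin{equation}\label{E:semi}
(\nabla+r)^{[p]'}=\nabla^p+(\ad\nabla)^{p-1}r+r^p\qquad(\nabla\in\fD_0,\ r\in\fr).
\end{equation}

\begin{lem}\label{L:s}
Let $\fs=S^3\fn\cap Z(N)$. Then $\partial$ is injective on $\fs$, and $d(\fs)\subseteq\fs$ for all $(d,\chi)\in\fD$. The brackets of $\fD$ and $\fD'$ agree modulo $\partial\fs$, and so do their $p$-maps.
\end{lem}
\begin{proof}
Injectivity follows from \eqref{E:cubic}. For stability we may assume that $\chi=\sum\chi'\otimes\chi''$ is symmetric. Then the Ore extension $N[y;d]$, with $\bD(y)=\chi$, is a cocommutative Hopf algebra. The Hopf adjoint action of $y$ sends $a\in N$ to $d(a)+\sum[\chi',a]S(\chi'')$. So this action preserves $N$, and $y$ acts on $Z(N)$ as $d$. By cocommutativity, the adjoint action preserves $\fn$ and commutes with permutations of tensor factors. Hence it preserves $S^3\fn$. Since $d$ preserves $Z(N)$, we get $d(\fs)\subseteq\fs$.

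It follows that $\partial\fs$ is a Lie ideal of $\fD$. It contains $[\fr,\fr]$ by Lemma \ref{L:cubic}. The last assertion now follows from \eqref{E:Jac}.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{thmB}.}
Let $(Q,\pi)$ be as in Proposition \ref{P:Q}. Using $\partial^{-1}:\partial\fs\to\fs$, define new operations on $Q$ by
\begin{align*}
[x,y]'&=[x,y]+\partial^{-1}\big([\pi x,\pi y]'-[\pi x,\pi y]\big),\\
y^{[p]'}&=y^{[p]}+\partial^{-1}\big((\pi y)^{[p]'}-(\pi y)^p\big).
\end{align*}
Since $\partial N^+\subseteq\fD_0$, brackets with elements of $N^+$ and the $p$-map of $N^+$ are unchanged. In particular $\fs$ is an ideal for both brackets.

Consider any axiom of a restricted Lie algebra for the new operations. The difference of its two sides lies in $\fs$, because the new and old operations agree modulo $\fs$. It is killed by $\pi$, because $\pi$ carries the new operations to those of $\fD'$. So it is zero. We obtain an extension $Q'$ of $N^+$ by $\fg$ with a restricted homomorphism $\pi:Q'\to\fD'$. The same construction with $\fD$ and $\fD'$ interchanged is inverse to this one.

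Write $\pi=\pi_0+\delta$ according to $\fD'=\fD_0\oplus\fr$. Then $\delta$ vanishes on $N^+$, and $\partial N^+$ acts trivially on $\fr$. So $\delta$ is defined on $\fg$, and $\fg$ acts on $\fr$ by $y\cdot r=[\pi_0(y),r]$. By \eqref{E:semi}, $\pi$ is a restricted homomorphism into $\fD'$ if and only if $\pi_0$ is a restricted homomorphism and $\delta$ satisfies \eqref{E:Frob}. By Proposition \ref{P:Q}, the pair $(Q',\pi_0)$ is the same as a cocommutative extension $K$. No choices were made, so the correspondence respects isomorphisms. Finally, $\chi_y=0$ if and only if both its symmetric part and $\delta(y)$ vanish. This gives the formula for $\Prim(H)$.
\qed

\section{Skew types}\label{S:skew}

From now on $k$ is algebraically closed and $p\ge5$. Call a type \emph{skew} if $\chi=r\in\Lambda^2\fh$. In the last equation of \eqref{E:type}, the left side is then symmetric and the right side is skew. Hence $D(\fh)\subseteq\fh$ and $h\cdot r=\lambda(h)r$. So $\fl=\fh\oplus kz$ is a Lie algebra, and
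\[
E_T=U(\fl)/(h^p-h^{[p]}:h\in\fh).
\]
The map $\delta=\bD|_{\fl}$ is a $1$-cocycle $\fl\to\Lambda^2\fl$ with kernel $\fh$. We write $\fa$ for the support of $r$, and put $\rho=\ad z$ and $Z=z\otimes1+1\otimes z$.

\subsection{Abelian support}
Assume that $\fa$ is abelian, so that $\lambda(\fa)=0$. For $y\in\fh$ we have $\rho y\equiv-\lambda(y)z$ modulo $\fh$. Put
\[
I=\{y\in\fl:\rho^jy\in\fh\text{ for all }j\ge0\}.
\]
By the Leibniz rule, $I$ is an ideal of $\fl$. Also $\lambda(I)=0$, and $I=\fh$ if $\lambda=0$.

If $\lambda\ne0$, choose $t\in\fh$ with $t^{[p]}=t$ and $\lambda(t)=1$. Such an element exists by the Jordan decomposition, since a torus is spanned by toral elements \cite[\S2.3]{SF}. The eigenvalues of $\ad t$ lie in $\mathbb F_p$ and are called \emph{weights}. We choose $z$ of weight $1$. Then every vector of weight different from $1$ lies in $\fh$, and $\lambda$ kills the vectors of nonzero weight in $\fh$. We shall need the condition
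\begin{equation}\label{E:star}
\rho^p(\fh)\subseteq\fh ,
\end{equation}
which is automatic if $\lambda=0$.

\begin{lem}\label{L:star}
Condition \eqref{E:star} holds if $\CW(T)\neq\emptyset$, and also if the $p$-map of $\fh$ extends to $\fl$.
\end{lem}
\begin{proof}
Assume $\lambda\neq0$. In the second case $z^{[p]}$ has weight $0$, so it lies in $\fh$. In the first case let $H=E_T/(w)$. The classes of $z,\dots,z^{p-1}$ form a basis of $H^+/HA^+$, and left multiplication by $t$ has eigenvalues $1,\dots,p-1$ on them. It kills the class of $z^p$, so $z^p\in HA^+$. Therefore $\rho^ph=[z^p,h]\in HA^+\cap\fl=\fh$.
\end{proof}

\begin{lem}\label{L:five}
Assume \eqref{E:star}. If $\fa\not\subseteq I$, then $p=5$, and $\fl$ has a subalgebra $\fb$ with basis $e_{-1}\in z+\fh$ and $e_0,\dots,e_3\in\fh$ such that $r=e_1\wedge e_3$ and, for some $\eta\in k$,
\begin{gather*}
[e_0,e_i]=-ie_i,\quad[e_{-1},e_1]=e_0,\quad[e_{-1},e_2]=\eta e_1,\quad[e_{-1},e_3]=e_2,\\
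[e_1,e_2]=-2e_3,\quad[e_1,e_3]=[e_2,e_3]=0 .
\end{gather*}
\end{lem}
\begin{proof}
We have $\lambda\ne0$. By \eqref{E:star} and consideration of weights, every element of $\fh$ of weight $1$ lies in $I$. Let $m$ be minimal with $\rho^{m+1}\fa\not\subseteq\fh$. Then $m\ge1$ because $\lambda(\fa)=0$, and $m\le p-2$ by \eqref{E:star}. Put $\ell=\lambda\rho^m|_{\fa}\ne0$ and $\mu=m+1$.

Expand $\rho^{m+1}[h,a]$ by the Leibniz rule, for $h\in\fh$ and $a\in\fa$. Modulo $\fh$, only $[h,\rho^{m+1}a]$ and $(m+1)[\rho h,\rho^ma]$ survive. This gives $\ell([h,a])=-m\lambda(h)\ell(a)$. So there is $e\in\fa$ of weight $-m$ with $\ell(e)=1$. By \eqref{E:form}, the element $f=(\ell\otimes1)r\neq0$ satisfies $[h,f]=\mu\lambda(h)f$. The vector $f_j=\rho^jf$ has weight $\mu+j$. The ideal $I$ commutes with $f$, and hence with every $f_j$.

Let $1\le n\le m$ and $y=\rho^{m-n}e$, which has weight $-n$. For $0\le i\le p-1$, the bracket $[\rho^iy,f]$ equals $\mu f$ if $i=n$, equals $-f_1$ if $i=n+1$, and vanishes otherwise. Since $[y,\rho^jf]=\sum_i(-1)^i\binom ji\rho^{j-i}[\rho^iy,f]$, we obtain
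\begin{equation}\label{E:Verma}
[\rho^{m-n}e,f_j]=(-1)^n\left(\mu\binom jn+\binom j{n+1}\right)f_{j-n}\qquad(n\le j\le p-1).
\end{equation}

Suppose that $m\ge2$. Then $f_{p-1}$ has weight $m\ne0,1$, so it lies in $\fh$ and is killed by $\lambda$. By \eqref{E:Verma}, $[e,f_{p-1}]=mf_{p-1-m}$. This is an element of $\fa$ of weight $0$. By \eqref{E:form}, it can pair nontrivially only with elements $b\in\fa$ of weight $1$. Such $b$ lie in $I$, so
\[
\langle[e,f_{p-1}],b\rangle=\langle e,[f_{p-1},b]\rangle=0 .
\]
Hence $f_{p-1-m}=0$. Let $j$ be minimal with $f_j=0$. Since $[e,f_m]=\pm\mu f\ne0$, we have $3\le j\le p-3$. Now \eqref{E:Verma} with $n=1$ and $n=2$ gives $2\mu+j-1=0$ and $3\mu+j-2=0$ in $\mathbb F_p$. So $\mu=1$ in $\mathbb F_p$, a contradiction.

Thus $m=1$, and \eqref{E:Verma} gives
\[
[e,f_1]=-2f,\qquad[e,f_2]=-5f_1,\qquad[e,f_3]=-9f_2 .
\]
The first equation shows that $f_1\notin\fa$. As $f_2$ has weight $4\neq1$, it lies in $\fh$, so $5f_1\in\fa$. Therefore $p=5$. Then $f_3$ has weight $0$ and lies in $\fh$, so $f_2\in\fa$.

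For $a,b\in\fa$, applying $\rho$ to $[a,b]=0$ gives $[\rho a,b]=[\rho b,a]$. By \eqref{E:form},
\[
\langle[\rho a,b],c\rangle-\langle[\rho a,c],b\rangle=\ell(a)\langle b,c\rangle\qquad(c\in\fa).
\]
The cyclic sum of the left side vanishes. Taking $a=e$ and $b,c\in\ker\ell$, we see that the hyperplane $\ker\ell$ is isotropic. So $\dim\fa=2$ and $r=e\wedge f$. The weights of $\fa$ are $-1$ and $2$, and hence $f_2=\eta e$ for some $\eta$.

Put $e_0=\rho e$, $e_1=e$, $e_2=f_1$, $e_3=f$ and $e_{-1}=[e_0,z]=z-b$. Here $b\in\fh$ has weight $1$, so $b\in I$ and $[b,f_1]=0$. By weights, $[b,\fa]=0$ and $[e_0,b]=-[e,\rho b]=0$. This gives all brackets involving $e_{-1}$. From $[e_0,f]=2f$ and $e_0\cdot r=r$ we get $[e_0,e]=-e$, and then $[e_0,f_1]=3f_1$. Finally, $[f_1,f]=2\lambda(f_1)f=0$.
\end{proof}

The formula $\Delta_\hbar(y)=y\otimes1+1\otimes y+\hbar\delta(y)$, $y\in\fl$, defines a family of coproducts on $U(\fl)$ and on $E_T$. By \eqref{E:Jac},
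\[
\bD_\hbar(z^p)=\sum_{j=1}^{p-1}\hbar^j\kappa_j+\hbar^pr^p,\qquad\kappa_j=J_j(Z,r),\qquad\kappa_1=z^{p-1}\cdot r .
\]

\begin{prop}\label{P:power}
Assume \eqref{E:star}. There is a unique $\Theta\in S^3\fl$ with $\bD_0(\Theta)=\kappa_2$. In $E_T$ we have
\[
\bD(z^p-\Theta)=\psi,\qquad\text{where }\ \psi=z^{p-1}\cdot r+r^p\in\Lambda^2\fh .
\]
If $\psi\in kr$, then $\Theta$ is central.
\end{prop}
\begin{proof}
Uniqueness follows from \eqref{E:cubic}. If $r=\sum a_i\wedge b_i$ with $a_i,b_i\in\fa$, then $r^p=\sum a_i^{[p]}\wedge b_i^{[p]}\in\Lambda^2\fh$, since $\fa$ is abelian.

Suppose that $\fa\subseteq I$. Then every $z^i\cdot r$ lies in $(\Lambda^2I)^I$. By Lemma \ref{L:cubic}, $\kappa_j=0$ for $3\le j\le p-1$, and $\kappa_2=\bD_0(\Theta)$ with $\Theta\in S^3I\subseteq A$. As $\Delta=\Delta_0$ on $A$, the formula follows.

Otherwise Lemma \ref{L:five} applies. Replacing $z$ by $z+h$ changes $z^p\in E_T$ by some $y\in\fl$. So it changes $\kappa_1$ by $\delta(y)$ and leaves the other $\kappa_j$ unchanged. We may therefore take $z=e_{-1}$ and compute in $U(\fb)$, graded by $\deg e_i=i$. First,
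\[
\kappa_1=\eta\,(e_1\wedge\rho^2e_1+6\,\rho^2e_1\wedge e_1)=0 .
\]
Next, $[r,Z]\in\fh\otimes\fh$. Since $\fa$ is an abelian ideal of $\fh$, the operator $\ad r$ lowers the number of factors outside $\fa$ in a monomial. Hence $\kappa_4=(\ad r)^4Z=0$.

The lowest coefficient in $\hbar$ of a coboundary for $\Delta_\hbar$ is a cocycle for $\Delta_0$. Thus $\kappa_2$ is a $\Delta_0$-cocycle. It is a sum of commutators of elements of $\fb\otimes\fb$. So it has the form $(1\otimes m)\tau+(m\otimes1)\tau'$, with $\tau$ symmetric in its last two factors and $\tau'$ in its first two. The cocycle condition says $\tau=\tau'$. By \eqref{E:cubic}, $\kappa_2=\bD_0(\Theta)$ with $\Theta\in S^3\fb$ of degree $5$.

The only cubic monomial of degree $5$ that involves $e_{-1}$ is $e_3^2e_{-1}$. So $\Theta\in c\,e_3^2e_{-1}+U(\fb\cap\fh)$ for some $c\in k$, and
\[
\bD_\hbar(z^5-\hbar^2\Theta)=\hbar^3\kappa'+\hbar^5r^5,\qquad\kappa'=\kappa_3-c\,\Delta(e_3)^2r .
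\]
Then $\kappa'$ is a skew $\Delta_0$-cocycle of PBW filtration at most $4$. By Lemma \ref{L:split}(a), it lies in $\Lambda^2\fb$. But $\kappa'$ has degree $10$, and $\Lambda^2\fb$ vanishes in degrees above $5$. So $\kappa'=0$, and the formula follows.

For $h\in\fh$ we have $h\cdot\bD_\hbar(z^p)=\hbar\,\delta([h,z^p])$, because $[h,z^p]\in\fl$. So $h\cdot\kappa_2=0$. The coefficient of $\hbar^2$ in $[Z+\hbar r,(Z+\hbar r)^p]=0$ gives $z\cdot\kappa_2=-[r,\kappa_1]$. If $\psi\in kr$, then $\kappa_1=\psi-r^p$ commutes with $r$, and so $\kappa_2$ is $\fl$-invariant. Since $\bD_0$ is equivariant and injective on $S^3\fl$, the element $\Theta$ is then central.
\end{proof}

\subsection{Non-abelian support}
Assume now that $\lambda(\fa)\ne0$. Let $v=(\lambda\otimes1)r$, choose $t\in\fa$ with $\lambda(t)=1$, and let $V=\{t,v\}^\perp\subset\fa$. Then \eqref{E:Jor} holds for a suitable basis $a_i,b_i$ of $V$. By \eqref{E:bracket},
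\[
[t,v]=v,\qquad[t,a]=\tfrac12a,\qquad[a,v]=0,\qquad[a,b]\in kv\qquad(a,b\in V).
\]
Since $[t,\fh]\subseteq\fa\cap\ker\lambda=V\oplus kv$, we have $\fh=\fh^t\oplus V\oplus kv$, where $\fh^t$ is the centralizer of $t$. The eigenvalues of $\ad t$ on $\fl$ thus belong to $\{0,\frac12,1\}$. Choose $z$ in the generalized eigenspace for $1$, which is then $kz\oplus kv$. As $p\ge5$, neither $\frac32$ nor $2$ is an eigenvalue. So $z$ commutes with $V$ and with $v$, and
\begin{equation}\label{E:nu}
[h,z]=\lambda(h)z+\nu(h)v\qquad(h\in\fh)
\end{equation}
for a linear form $\nu$ that vanishes on $V\oplus kv$. Since $h*v=0$, the map $D=\nu(\cdot)v$ satisfies \eqref{E:type} if and only if $\nu$ kills commutators and $p$-th powers. Put $\beta=\nu(t)$.

\begin{lem}\label{L:Jor}
We have $\bD(z^p-v^{p-1}z)=\varphi-2\beta\,\omega(v)$, where
\[
\varphi=r^p-\Delta(v)^{p-1}r=(t^p-t)\wedge v^p+\sum a_i^p\wedge b_i^p .
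\]
\end{lem}
\begin{proof}
We work in the tensor square of $U(\fa\oplus kz)$. Put $v_1=v\otimes1$, $v_2=1\otimes v$ and $s=v_1+v_2$, and define $z_1,z_2$ likewise. Then $Y=\ad r$ preserves the commutative ring $k[v_1,v_2,z_1,z_2]$, with
\[
Yv_1=v_1v_2=-Yv_2,\qquad Yz_1=(z_1+\beta v_1)v_2,\qquad Yz_2=-v_1(z_2+\beta v_2).
\]
By \eqref{E:Jac}, $\bD(z^p)=r^p+Y^{p-1}Z$. We have $Ys=0$ and $Y(v_1^iv_2^{p-i})=is\,v_1^iv_2^{p-i}$. Apply powers of $Y$ to $s^{p-1}v_1=\sum_{i=1}^p(-1)^{i-1}v_1^iv_2^{p-i}$. Since $\frac1p\binom pi\equiv(-1)^{i-1}/i$, we find
\begin{equation}\label{E:Y}
sY^{p-2}v_1=\omega(v),\qquad Y^{p-1}v_1=s^{p-1}v_1-v_1^p=v_2^p-s^{p-1}v_2,\qquad Y^pv_1=s^{p-1}Yv_1 .
\end{equation}
Let $\zeta=z_1/v_1-z_2/v_2$. Then $YZ=\zeta\,Yv_1$ and $Y\zeta=\beta s$. Hence
\[
Y^{p-1}Z=\zeta\,Y^{p-1}v_1-2\beta s\,Y^{p-2}v_1=s^{p-1}Z-v_1^{p-1}z_1-v_2^{p-1}z_2-2\beta\,\omega(v).
\]
As $\Delta(v^{p-1}z)=s^{p-1}(Z+r)$, the first formula follows.

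Thus $\varphi$ is a skew cocycle of $U(\fa)$, so it lies in $\Lambda^2\Prim(U(\fa))$. The space $\Prim(U(\fa))$ is spanned by the $p^j$-th powers of the basis elements of $\fa$, for $j\ge0$. By \eqref{E:Jac}, the difference $\varphi-t^p\wedge v^p-\sum a_i^p\wedge b_i^p$ has PBW filtration at most $p+1$. It has degree $2p$ for the grading in which $t,V,v$ have degrees $0,1,2$. So it equals $c\,t\wedge v^p$ for some $c\in k$. By \eqref{E:Y}, $[\varphi,v_1]=0$, and this forces $c=-1$.
\end{proof}

\section{Proof of Theorem \ref{thmC}}\label{S:last}

Let $H=E_T/(w)$. By Lemma \ref{L:split}(a), $\chi=\chi_0+r$ with $\chi_0$ a symmetric cocycle and $r\in\Lambda^2\fh$. By Lemma \ref{L:C}, $H$ determines the pair $([\chi_0],r)$ up to a scalar. If $[\chi_0]=0$, we change $z$ so that the type is skew. In that case
\begin{equation}\label{E:l}
\fl=\{y\in H^+:\bD(y)\in\Lambda^2\fh\},
\end{equation}
so $H$ determines $\fl$ and $\delta$. There are three disjoint cases.

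\medskip\noindent\textbf{Case (I): $[\chi_0]\ne0$.}
The symmetric part of the last equation in \eqref{E:type} and Lemma \ref{L:split}(b) give $\lambda(h)[\chi_0]=0$. So $\lambda=0$, and $H$ is a cocentral extension of $A$ by $u(\fg)$ with $\dim\fg=1$.

Theorem \ref{thmB} matches such extensions with pairs $(K,\delta)$, and in $K$ the reduced coproduct of $z$ is $\chi_0$. Hence $[\chi_0]\ne0$ if and only if $\Prim(K)=\fh$, and in that case $\Prim(H)=\fh$ for every $\delta$. The condition $\Prim(K)=\fh$ says that $K=kG$ for an infinitesimal group scheme $G$ with $kG_1=A$. All isomorphisms, on either side, preserve $A$. This gives family (I).

\medskip\noindent\textbf{Case (II): $T$ is skew and $\fa$ is abelian.}
We claim that $\CW(T)$ is in bijection with the $p$-maps on $\fl$ that extend the $p$-map of $\fh$ and make $\delta$ a Frobenius cocycle. By Lemma \ref{L:star}, both sets are empty unless \eqref{E:star} holds. So we may use Proposition \ref{P:power}.

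Write $w=z^p-\Theta-y$ with $y\in C$. By Lemma \ref{L:C}, $w$ is primitive if and only if $y\in\fl$ and $\delta(y)=\psi$. Then $\Theta$ is central, so $w$ is central if and only if $\ad y=\rho^p$. By Jacobson's theorem, these conditions say that $z^{[p]}=y$ extends the $p$-map of $\fh$ to $\fl$ and that the second equation of \eqref{E:Frob} holds at $z$. That equation then holds on all of $\fl$. Indeed, $x\mapsto\delta(x^{[p]})-x^{p-1}\cdot\delta(x)$ is $p$-semilinear for any $1$-cocycle, $x\mapsto\delta(x)^p$ is $p$-semilinear because $\delta$ has rank one, and both maps vanish on $\fh$. This proves the claim.

The bijection does not depend on the choice of $z$: for $x\in\fl$, the element $x^{[p]}$ is the component in $\fl$ of $x^p\in\fl\oplus S^3\fl\subset H$. By \eqref{E:l}, two such Hopf algebras are therefore isomorphic if and only if their pairs $(\fl,\delta)$ are isomorphic. Every pair in (II) defines a skew type with abelian support, so all pairs occur.

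\medskip\noindent\textbf{Case (III): $T$ is skew and $\fa$ is not abelian.}
Choose $z$ as in \eqref{E:nu}, and write $w=z^p-v^{p-1}z-y$ with $y\in C$. By Lemmas \ref{L:C} and \ref{L:Jor}, $w$ is primitive if and only if $y=cz+\theta$ with $c\in k$, $\theta\in A^+$ and
\[
cr=\varphi,\qquad\bD(\theta)=-2\beta\,\omega(v).
\]
Since $t\cdot r=r$ and $t\cdot\varphi=0$, the first equation means $c=0$ and $\varphi=0$. Since $[\omega(v)]\ne0$, the second means $\beta=0$ and $\theta\in\fh$. Together with the conditions on $\nu$ stated after \eqref{E:nu}, these are conditions (a) and (b) of Definition \ref{D:Jor}.

As $\rho^2=0$, the element $z^p$ is central. Also $[h,v^{p-1}z]=\nu(h)v^{[p]}$. So $w$ commutes with $\fh$ if and only if $[\theta,h]=\nu(h)v^{[p]}$ for all $h$. Taking $h=v$ then gives $\lambda(\theta)=0$, whence $[z,w]=\nu(\theta)v$. Thus $w$ is central if and only if condition (c) holds.

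By \eqref{E:l}, the generators of $H$ that have skew reduced coproduct and satisfy a relation of the form \eqref{E:nu} are the elements $\gamma z+\alpha v$ with $\gamma\in k^\times$ and $\alpha\in k$. Such a generator yields the datum
\[
\big(\fh,\ \gamma r,\ \nu,\ \gamma^p\theta+(\alpha^p-\gamma^{p-1}\alpha)v^{[p]}\big).
\]
Since $k$ is algebraically closed, $\alpha^p-\gamma^{p-1}\alpha$ takes every value in $k$. This is the isomorphism relation of Definition \ref{D:Jor}, and the proof is complete.
\qed

\begin{cor}
Let $k$ be algebraically closed and $p\ge5$. If $H\in\CY$ and $\Prim(H)$ has no nonzero abelian ideal, then $H$ is cocommutative.
\end{cor}
\begin{proof}
If $r\ne0$, then $\fa$ or $kv$ is a nonzero abelian ideal by Lemma \ref{L:support}.
\end{proof}

\begin{example}\label{E:Witt}
Let $p=5$, and let $\fl$ be the Witt algebra of derivations of $k[x]/(x^5)$, with basis $L_i=x^{i+1}\frac{d}{dx}$ for $-1\le i\le3$. Put $\delta(L_{-1})=r=L_1\wedge L_3$, and $\delta(L_i)=0$ for $i\ge0$. Then $L_0\cdot r=-r$, and $L_i\cdot r=0$ for $i>0$. Also $r^5=0$ and $L_{-1}^4\cdot r=120\,L_{-1}\wedge L_1=0$. So $(\fl,\delta)$ belongs to family (II), and it gives a noncocommutative connected Hopf algebra of dimension $5^5$. Here $I=0$, so the exceptional case of Lemma \ref{L:five} does occur.
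\end{example}

\begin{example}\label{E:three}
Let $p=3$. Let $\fl$ have basis $z,a,b,c$, with nonzero brackets $[z,a]=b$ and $[a,b]=c$, and with $p$-map zero on this basis. Put $\delta(z)=r=a\wedge c$ and $\delta(a)=\delta(b)=\delta(c)=0$. This pair satisfies the conditions in (II). However,
\[
\bD(z^3)=[r,[r,Z]]=-[a\wedge c,\,b\wedge c]=-\omega(c).
\]
The class of $\omega(c)$ is not a multiple of $[r]$, so $\CW(T)$ is empty by Lemma \ref{L:C}. Thus the description in Theorem \ref{thmC} fails for $p=3$.
\end{example}

\begin{ques}
Which Lie-theoretic data replace the three families when $p=2$ or $p=3$?
\end{ques}

\end{document}
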